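\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Curvature estimates for stable capillary MOTS]{Curvature estimates without an area bound for stable marginally outer trapped hypersurfaces with free or capillary boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a curvature estimate for stable free boundary marginally outer trapped hypersurfaces of dimension $2\le n\le 6$ which requires no area bound. This range is sharp. For embedded hypersurfaces with $n\le 4$ the estimate holds for every constant contact angle. In particular, properly embedded stable capillary minimal hypersurfaces of $\R^{n+1}_+$, $n\le4$, are flat. The main step shows that, when the contact angle is not a right angle, stability and embeddedness force Euclidean area growth.
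\end{abstract}

\maketitle

\section{Introduction}

Let $(N^{n+1},\hat g,p)$ be an initial data set with boundary. Let $M^n$ be a connected immersed hypersurface with $\partial M\subset\partial N$, unit normal $\nu$, second fundamental form $A=\hat\nabla\nu$ and mean curvature $H$. Its outer null expansion is
\[
\theta^+=H+\tr_M p ,
\]
and $M$ is a marginally outer trapped hypersurface (MOTS) if $\theta^+=0$. When $p=0$ this says that $M$ is minimal.

We regard $N$ as a domain in a complete manifold $\tilde N$ without boundary. Let $d$ be the signed distance to $\partial N$, positive in $N$, and let $b$ be the second fundamental form of $\partial N$ for the outward normal. Along $\partial M$, let $\eta$ be the outward conormal of $M$ and let $\bar\nu$ be the normalized projection of $\nu$ to $T\partial N$. The stability of a MOTS goes back to \cite{AMS}, and its boundary version to \cite{ALY}.

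\begin{definition}
A MOTS is \emph{capillary} with contact angle $\alpha\in(0,\pi)$ if $\langle\nu,\hat\nabla d\rangle=\cos\alpha$ on $\partial M$. It has \emph{free boundary} if $\alpha=\pi/2$. It is \emph{stable} if some non-zero $f\ge0$ satisfies
\begin{equation}\label{def stable}
\delta_{f\nu}\theta^+\ge0\ \text{ in } M,\qquad \partial_\eta f=qf\ \text{ on }\partial M,
\end{equation}
where $q=b(\bar\nu,\bar\nu)/\sin\alpha+\cot\alpha\,A(\eta,\eta)$.
\end{definition}

We call the data \emph{$\Lambda$-bounded} if $d$ is smooth on $\{|d|<\Lambda^{-1}\}$ and
\[
|p|,\ |\hat\nabla^2d|\le\Lambda,\qquad |\mathrm{Rm}|,\ |\hat\nabla p|,\ |\hat\nabla^3d|\le\Lambda^2,
\]
where the bounds on $d$ are required only on that set. Intrinsic balls of $M$ are written $B^M(x,r)$.

Chai \cite{Chai} proved a curvature estimate for stable free boundary MOTS with $2\le n\le5$ under a uniform area bound. Our first theorem removes the area bound, removes the dependence on the injectivity radius, and reaches the last possible dimension.

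\begin{theorem}\label{main immersed}
Let $2\le n\le6$. There are $\varepsilon>0$ and $C$, depending only on $n$, with the following property. Let $M^n$ be an immersed stable capillary MOTS in $\Lambda$-bounded data, with $|\alpha-\pi/2|\le\varepsilon$. If $B^M(x,r)$ has compact closure in $M$, then
\begin{equation}\label{estimate}
|A|(x)\le C\left(r^{-1}+\Lambda\right).
\end{equation}
For $n\ge7$ the estimate is false, even for embedded free boundary minimal hypersurfaces of $\R^{n+1}_+$ with Euclidean area growth.
\end{theorem}

The question of an estimate for other contact angles is also raised in \cite{Chai}. Our second theorem, which takes up most of the paper, addresses it for embedded hypersurfaces.

\begin{theorem}\label{main embedded}
There is $\varepsilon>0$ with the following property. Suppose that either
\begin{enumerate}
\item[(i)] $2\le n\le4$ and $\alpha\in(0,\pi)$ is arbitrary, or
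\item[(ii)] $n\in\{5,6\}$ and $0<\sin\alpha\le\varepsilon$.
\end{enumerate}
Let $M^n$ be an embedded stable capillary MOTS with contact angle $\alpha$ in $\Lambda$-bounded data, with $M\cap\partial N=\partial M$. If $x\in M$ and $M\cap\bar B(x,r)$ is compact, then \eqref{estimate} holds with $C=C(n,\alpha)$.
\end{theorem}

Taking $\Lambda=0$ and $r\to\infty$ gives a Bernstein theorem.

\begin{corollary}\label{bernstein}
Let $2\le n\le4$. A connected, properly embedded, stable capillary minimal hypersurface of $\R^{n+1}_+$ is flat, whatever its contact angle.
\end{corollary}

Curvature estimates for closed stable MOTS are due to Andersson--Metzger \cite{AM}, following Schoen--Simon--Yau \cite{SSY}. For stable free boundary minimal hypersurfaces, Guang--Li--Zhou \cite{GLZ} used blow-up and reflection under an area bound; see \cite{BLPS} for the regularity theory. We prove Theorem \ref{main immersed} by their method. The argument is short because the stable Bernstein theorem is now available for $n\le6$.

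For other contact angles there is no reflection, and the boundary term in the stability inequality has no sign. Capillary minimal surfaces ($n=2$) were treated in \cite{HS,LZZ}. Wang--Zhang \cite{WZ} proved Corollary \ref{bernstein} assuming Euclidean area growth. Without an area bound, Li--Lu--Xia \cite{LLX} proved flatness for immersions when $n=3$ and $|\cot\alpha|<0.4569\ldots$, that is, for angles between about $65.4^\circ$ and $114.6^\circ$. To our knowledge, Corollary \ref{bernstein} is new for $n=3$ outside that range, and for $n=4$ at every angle other than $\pi/2$.

Our contribution is the missing area bound, and we obtain it without $\mu$-bubbles. An $L^6$ gradient estimate for harmonic functions shows that the non-horizontal part of $M$ is controlled by the area of $\partial M$. When $\alpha\ne\pi/2$, the sheets on the two sides of a thin wetted region lean towards each other, so one of them must bend. This bounds the area of $\partial M$ by curvature, and stability closes the loop. The slicing is inspired by Schoen--Simon \cite{SS}, and the self-improving inequality by Cinti--Serra--Valdinoci \cite{CSV}.

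\begin{remark}
Three of our inputs are recent preprints: \cite{HLW} for $n=6$, \cite{WZ} for case (i), and \cite{LZ} for case (ii). We do not prove \eqref{estimate} for all angles and all $n\le6$. Embeddedness is essential to our area bound. For $n=5,6$ the classification of stable capillary cones at general angles is, as far as we know, still open.
\end{remark}

The paper is organized as follows. Section \ref{prelim} states the results we quote and introduces slices. Section \ref{stability} derives integral estimates from stability. Section \ref{area} proves the area bound. Section \ref{curvature} proves Theorems \ref{main immersed} and \ref{main embedded}. Appendix \ref{app} records a Hardy and a Sobolev inequality.

\section{Preliminaries}\label{prelim}

\subsection{Capillary hypersurfaces of a half-space}

Let $z=x_{n+1}$, $\R^{n+1}_+=\{z\ge0\}$ and $P=\{z=0\}$. A capillary minimal immersion $M\to\R^{n+1}_+$ is called stable if
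\begin{equation}\label{stab}
\int_M|A|^2\phi^2+\int_{\partial M}q\phi^2\le\int_M|\nabla\phi|^2,\qquad q=\cot\alpha\,A(\eta,\eta),
\end{equation}
for all compactly supported Lipschitz $\phi$. We write $B_R$ for a Euclidean ball centred on $P$. Areas and integrals over $M\cap B_R$ are counted with multiplicity. Put
\[
k=\cos\alpha,\quad s=\nu_{n+1},\quad t=|\nabla z|=\sqrt{1-s^2},\quad u=1-ks,\quad J=\Delta+|A|^2 .
\]
Then $\Delta z=0$, $\nabla^2z=-sA$, $\nabla s=A\nabla z$ and $Js=0$. As $A$ is trace-free,
\begin{equation}\label{tracefree}
-\Ric(e,e)=|Ae|^2\le\tfrac{n-1}{n}|A|^2\qquad\text{for } |e|=1 .
\end{equation}
Where $t>0$ we compute $tJt=|A|^2-|A\nabla z|^2/t^2$. On $\partial M$ we have $s=k$ and $\nabla z=-\sin\alpha\,\eta$. Therefore
\begin{equation}\label{identities}
Ju=|A|^2,\quad Jt\ge\frac{|A|^2}{nt}\ \text{ in }M,\qquad \partial_\eta u=qu,\quad\partial_\eta t=qt\ \text{ on }\partial M .
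\end{equation}

\subsection{Bernstein theorems}

\begin{theorem}[\cite{dCP,FCS,Pog,CL,CLMS,Mazet,HLW}]\label{interior}
For $2\le n\le6$, a complete two-sided stable minimal immersion $M^n\to\R^{n+1}$ without boundary is flat.
\end{theorem}

For a complete stable capillary immersion let $\varrho=\operatorname{dist}_M(\cdot,\partial M)$. The usual point-picking argument turns Theorem \ref{interior} into
\begin{equation}\label{whitney}
|A|\le C(n)/\varrho .
\end{equation}
Thus $B^M(x,c\varrho(x))$ is a graph of small slope, and the scale-invariant Harnack and gradient estimates hold on it. In particular
\begin{equation}\label{height}
z\le\varrho,\qquad t\le Cz/\varrho .
\end{equation}

\begin{theorem}[Wang--Zhang \cite{WZ}]\label{WZ}
Let $M^4\to\R^5_+$ be a connected, proper, stable capillary minimal immersion with any contact angle. Suppose it is embedded, except that two sheets of $\partial M$ with opposite normals $\bar\nu$ may touch. If $|M\cap B_R|\le CR^4$ for all $R$, then $M$ is flat.
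\end{theorem}

Such touching points are ``$\theta$-regular'' in the terminology of \cite{WZ}, so the rescalings $R^{-1}M$ lie in the class covered by \cite[Theorem 1.1]{WZ}. By that theorem and the accompanying smooth convergence they have uniformly bounded curvature near the origin, which gives the statement above.

\begin{theorem}[Long--Zhou \cite{LZ}]\label{bernoulli}
Let $n\in\{5,6\}$ and let $v\ge0$ on $\R^n$ be a classical solution of the one-phase problem. That is, $\Omega=\{v>0\}$ is a smooth domain lying locally on one side of its boundary, $\Delta v=0$ in $\Omega$, and $|\nabla v|=1$ on $\partial\Omega$. If $v$ is stable, meaning that $-\int_{\partial\Omega}v_{\eta\eta}\phi^2\le\int_\Omega|\nabla\phi|^2$ for all $\phi\in C_c^\infty(\R^n)$, then $v$ is one-dimensional. In particular $D^2v=0$ in $\Omega$.
\end{theorem}

\subsection{Slices}

Let $0<\alpha<\pi/2$, so that $k>0$. For an oriented line $L\subset P$ with unit direction $\omega$, the \emph{slice} $\Gamma_L$ is the set of points of $M$ lying vertically over $L$. Where $s\ne0$ it is locally a graph over $L$ with slope $-\langle\nu,\omega\rangle/s$.

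A point $y\in\partial M\cap\Gamma_L$ is an \emph{entry} if $\langle\bar\nu,\omega\rangle<0$ and an \emph{exit} if $\langle\bar\nu,\omega\rangle>0$. Since $k>0$, the slice issues from an entry in the direction $\omega$ and from an exit in the direction $-\omega$.

Let $dL$ be the invariant measure on oriented lines. For $F\ge0$, the coarea and area formulas for the projections onto $\omega^\perp\subset P$ give
\begin{align}
\int\Big(\int_{\Gamma_L}F\Big)dL&\le C\int_MF,\label{coarea}\\
\int\#\big\{y\in\partial M\cap\Gamma_L\cap B_R:\langle\bar\nu,\omega\rangle\le-\tfrac12\big\}\,dL&=c_n|\partial M\cap B_R| .\label{crofton}
\end{align}

Blow-up limits of embedded hypersurfaces need not be proper, so we work in the following class.

\begin{definition}\label{admissible}
A possibly disconnected stable capillary minimal immersion $M^n\to\R^{n+1}_+$ with $0<\alpha<\pi/2$ is \emph{admissible} if each component is complete with non-empty boundary, and
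\begin{enumerate}
\item[(a)] the immersion is injective on $M\setminus\partial M$;
\item[(b)] it is proper on $\partial M$, and $|\partial M\cap B_R|=O(R^n)$ as $R\to\infty$;
\item[(c)] on almost every oriented line, distinct entries have distinct images, and the first point of the image of $\partial M$ after an entry, if there is one, is the image of an exit.
\end{enumerate}
\end{definition}

By the maximum principle $z>0$ on $M\setminus\partial M$. By (a), two graphical arcs of a slice which meet at positive height coincide over their common interval.

\section{Stability inequality}\label{stability}

We first symmetrize \eqref{def stable}, as in Galloway--Schoen \cite{GS}.

\begin{lemma}
Let $M$ be a stable capillary MOTS. Put $S=p(\nu,\cdot)|_{TM}$ and $V=\Ric_N(\nu,\nu)-\tr_M\hat\nabla_\nu p$. For compactly supported Lipschitz $\phi$,
\begin{equation}\label{mots stab}
\int_M(|A|^2+V)\phi^2+\int_{\partial M}q\phi^2\le\int_M|\nabla\phi+\phi S|^2 .
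\end{equation}
\end{lemma}

\begin{proof}
We have $\delta_{f\nu}\theta^+=-\Delta f+2S(\nabla f)-(|A|^2+V)f$. The strong maximum principle and Hopf's lemma give $f>0$. Multiply by $\phi^2/f$ and integrate by parts. The left side of \eqref{mots stab} is then at most
\[
\int_M2\langle\phi\nabla\log f,\nabla\phi+\phi S\rangle-\phi^2|\nabla\log f|^2\le\int_M|\nabla\phi+\phi S|^2.\qedhere
\]
\end{proof}

From here to the end of Section \ref{area}, $n=4$ and $M$ is admissible. Constants may depend on $\alpha$, and $\psi$ is a compactly supported Lipschitz function.

\subsection{The tilt}

The next lemma is a version of Schoen's tilt inequality \cite{SS}. The truncation is due to Bellettini \cite{Bel}, and truncation by multiples of $u$ to Wang--Zhang \cite{WZ}. Note that $1-k\le u\le2$.

\begin{lemma}\label{tilt}
Let $0<\sigma\le\frac18$ and $\varphi=(t/u-\sigma)_+$. Then
\[
\int_M\big(\varphi|A|^2+|\nabla\varphi|^2\big)\psi^2\le C\int_M\varphi^2|\nabla\psi|^2,
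\]
with $C$ independent of $\sigma$.
\end{lemma}

\begin{proof}
Let $\phi=u\varphi=(t-\sigma u)_+$. By \eqref{identities}, $J\phi\ge\frac18|A|^2$ where $\phi>0$, and $\partial_\eta\phi=q\phi$. Insert $\phi\psi$ into \eqref{stab} and integrate by parts. The boundary terms cancel, leaving $\int\psi^2\phi J\phi\le\int\phi^2|\nabla\psi|^2$. This bounds the first term. For the second, \eqref{identities} gives
\[
\dv\big(u^2\nabla(t/u)\big)=uJt-tJu\ge-|A|^2,\qquad\partial_\eta(t/u)=0 .
\]
Test this with $\varphi\psi^2$ and use the first bound.
\end{proof}

\begin{corollary}\label{tilt cor}
For $0<\sigma\le\frac12$ and $\sigma'=(1-k)\sigma/4$,
\begin{equation}\label{L2}
\int_{\{t\ge\sigma\}\cap B_R}|A|^2\le C_\sigma R^{-2}\,\big|\{t\ge\sigma'\}\cap B_{2R}\big| .
\end{equation}
If $B_R$ is centred at a point $y$ of $\partial M$, then
\begin{equation}\label{density}
\big|\{t\ge(1-k)/16\}\cap B_R\big|\ge cR^4 .
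\end{equation}
\end{corollary}

\begin{proof}
For \eqref{L2} we may assume that the right side is finite. Apply Lemma \ref{tilt} at the level $\sigma/4$ on each component, with $\psi$ the product of a cutoff for $B_R\subset B_{2R}$ and an intrinsic cutoff. Then let the intrinsic radius tend to infinity.

For \eqref{density} let $\sigma_i=\frac18-2^{-i-4}$, $R_i=(\frac12+2^{-i-1})R$ and
\[
U_i=R^{-4}\int_{B^M(y,R_i)}(t/u-\sigma_i)_+^2 .
\]
Lemma \ref{tilt}, Lemma \ref{sobolev} and the inequalities of H\"older and Chebyshev give $U_{i+1}\le C8^iU_i^{3/2}$. If $U_0$ were small enough, then $U_i\to0$ and $t/u\le\frac18$ near $y$. But $t/u=1/\sin\alpha$ at $y$. So $U_0\ge c$, which implies \eqref{density}.
\end{proof}

\subsection{Harmonic functions}

Both estimates below combine Bochner's formula with stability, in the manner of Schoen--Yau \cite{SY}. For related estimates on Green functions see \cite{CCMMR,HLW}.

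\begin{lemma}\label{dirichlet}
Let $G$ be harmonic near the support of $\psi$ and vanish on $\partial M$. Then $w=|\nabla G|$ satisfies
\[
\int_M|\nabla(w\psi)|^2\le C\int_Mw^2|\nabla\psi|^2 .
\]
\end{lemma}

\begin{proof}
On $\partial M$ we have $\frac12\partial_\eta w^2=-H_{\partial M}w^2$, where $H_{\partial M}$ is the mean curvature of $\partial M$ in $M$. The case $G=z$ and \eqref{identities} show that $-H_{\partial M}=q$. Bochner's formula, the refined Kato inequality and \eqref{tracefree} give $\frac12\Delta w^2\ge\frac43|\nabla w|^2-|A|^2w^2$. Integrate this against $\psi^2$ and add \eqref{stab} with $\phi=w\psi$. The boundary terms cancel, and $\frac13\int|\nabla w|^2\psi^2\le\int w^2|\nabla\psi|^2$.
\end{proof}

\begin{lemma}\label{L6}
Let $Z$ be positive and harmonic near the support of $\psi$, and let $\psi=0$ on $\partial M$. Then
\[
\int_M|\nabla\log Z|^6\psi^2\le C\int_M|\nabla\log Z|^4|\nabla\psi|^2 .
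\]
\end{lemma}

\begin{proof}
Where $\nabla Z\ne0$, Bochner's formula, the refined Kato inequality and \eqref{tracefree} show that $g=|\nabla Z|^{2/3}$ satisfies $\Delta g\ge-\frac12|A|^2g$. Also $\dv(Z^2\nabla(g/Z))=Z\Delta g$. So the smooth function $Y=(g/Z)^3=|\nabla Z|^2/Z^3$ satisfies
\[
Y\dv(Z^2\nabla Y)\ge\tfrac23Z^2|\nabla Y|^2-\tfrac32|A|^2Z^2Y^2 ,
\]
and this holds trivially where $Y=0$. Since $Z$ is harmonic, $\int|\nabla(ZY\psi)|^2=\int Z^2|\nabla(Y\psi)|^2$. Integrating against $\psi^2$ and using \eqref{stab} with $\phi=ZY\psi$, we get
\[
\tfrac53\int Z^2|\nabla Y|^2\psi^2+2\int Z^2Y\psi\langle\nabla Y,\nabla\psi\rangle\le\tfrac32\int Z^2|\nabla(Y\psi)|^2 .
\]
As $\frac53>\frac32$, it follows that $\int|\nabla(ZY\psi)|^2\le C\int Z^2Y^2|\nabla\psi|^2$. Now $ZY=|\nabla\log Z|^2$, and Lemma \ref{hardy} applied to $ZY\psi$ finishes the proof.
\end{proof}

\section{Area estimate}\label{area}

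\begin{theorem}\label{area theorem}
If $M^4$ is admissible and $0\in\partial M$, then $|M\cap B_R(0)|\le C(\alpha)R^4$ for all $R>0$.
\end{theorem}

\subsection{The non-horizontal part}

In this subsection we fix $\sigma\in(0,1)$ and allow constants to depend on it. Let $x_0$ be a point with
\begin{equation}\label{steep point}
t(x_0)\ge\sigma,\qquad1\le z(x_0)\le2 .
\end{equation}
By \eqref{height}, $1\le\varrho(x_0)\le C$. By \eqref{whitney} there is a small $r_0=r_0(\sigma)$ such that $B^M(x_0,8r_0)$ is a graph of small slope on which $t\ge\sigma/2$ and $\frac12\le z\le3$. Write $D_j=B^M(x_0,jr_0)$, and choose a smooth $\chi_0$ with $\mathbf 1_{D_{1/2}}\le\chi_0\le\mathbf 1_{D_1}$.

Let $G$ be the minimal non-negative solution of
\[
-\Delta G=\chi_0\ \text{ in }M,\qquad G=0\ \text{ on }\partial M .
\]
It is constructed by exhaustion, using the barrier
\begin{equation}\label{barrier}
\chi_0\le Ce^{-z}t^2=-C\Delta(1-e^{-z}).
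\end{equation}
It satisfies
\begin{equation}\label{G bounds}
G\le Cz,\qquad\int_M|\nabla G|^2\le C,\qquad G\ge c\ \text{ on }\bar D_4,\qquad|\nabla G|\le C .
\end{equation}
The first bound follows from \eqref{barrier}, and the second from $\int|\nabla G|^2\le\int\chi_0G$. The third follows by comparison with the Dirichlet solution on $D_8$. The last is the interior gradient estimate at the scale $\varrho$, since $G\le C\varrho$.

The key point is that a definite part of the flux of $G$ reaches the nearby boundary.

\begin{lemma}\label{flux}
There are $K,c>0$ depending only on $\sigma$ such that
\[
\Phi:=\int_{\partial M\cap B^M(x_0,2K)}|\nabla G|\ge c .
\]
\end{lemma}

\begin{proof}
We will choose $\kappa$ small, and then $K\ge2\varrho(x_0)$ and $T$ large. The constants $c$, $C$, $C_1$ below do not depend on these choices.

Let $\gamma:[0,\varrho(x_0)]\to M$ be a shortest unit speed geodesic from $\partial M$ to $x_0$, so that $\varrho(\gamma(r))=r$. Put $r_1=\varrho(x_0)-4r_0$. For a small fixed $c_1$, the balls
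\[
W_r=B^M(\gamma(r),c_1r),\qquad\kappa\le r\le r_1,
\]
lie in $B^M(x_0,K)\setminus D_3$. By \eqref{height}, $z\ge z_0$ on all of them, for some $z_0=z_0(\kappa,\sigma)>0$. Set
\[
\epsilon=z_0e^{-T},\qquad\chi=\min\{1,T^{-1}\log(1+z/\epsilon)\} .
\]
Then $\chi=0$ on $\partial M$ and $\chi=1$ on each $W_r$.

Let $\zeta$ be a cutoff which vanishes on $D_2$ and outside $B^M(x_0,2K)$, and equals $1$ on $B^M(x_0,K)\setminus D_3$. We take $|\nabla\zeta|\le1/r_0$ on $D_3$ and $|\nabla\zeta|\le1/K$ elsewhere. Apply Lemma \ref{hardy} to the function $|\nabla G|\zeta$ and the harmonic function $z+\epsilon$. With Lemma \ref{dirichlet} and \eqref{G bounds} we obtain
\[
\int_M|\nabla G|^2\zeta^2|\nabla\chi|^2\le\frac1{T^2}\int_M\frac{|\nabla G|^2\zeta^2t^2}{(z+\epsilon)^2}\le\frac{C}{T^2}\Big(1+\frac\Phi\epsilon\Big).
\]
Next apply Lemma \ref{L6} with $Z=G+\kappa$ and $\psi=\chi\zeta$. On $D_3$ we have $Z\ge c$. Elsewhere $|\nabla\log Z|^4\le C\kappa^{-4}|\nabla G|^2$. Therefore
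\begin{equation}\label{I upper}
I:=\int_M|\nabla\log Z|^6\psi^2\le C_1+\frac{C}{\kappa^4}\Big(\frac1{K^2}+\frac1{T^2}+\frac{\Phi}{T^2\epsilon}\Big).
\end{equation}

On $W_r$ the function $Z$ is harmonic, and by Harnack's inequality its values are comparable. The gradient of a harmonic function at the centre of $W_r$ is bounded by its $L^6$ average. Hence
\[
|\nabla\log Z|(\gamma(r))\le Cr^{-2/3}I^{1/6}.
\]
By \eqref{G bounds}, $Z(\gamma(r_1))\ge c$ and $Z(\gamma(\kappa))\le C\kappa$. Since $r^{-2/3}$ is integrable at $0$, integration along $\gamma$ gives $\log(c/\kappa)\le CI^{1/6}$.

Choose $\kappa$ so small that this forces $I\ge C_1+2$. Then choose $K$ and $T$ so large that $C\kappa^{-4}(K^{-2}+T^{-2})\le1$ in \eqref{I upper}. It follows that $\Phi\ge\epsilon$, and $\epsilon$ depends only on $\sigma$.
\end{proof}

\begin{proposition}\label{steep}
There are $C,K$ depending only on $\sigma$ such that
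\[
\big|\{t\ge\sigma\}\cap B_R\big|\le CR\,|\partial M\cap B_{KR}|\qquad\text{for all }R>0 .
\]
\end{proposition}

\begin{proof}
Take finitely many points $x_1,\dots,x_m\in M\cap B_R$ which satisfy \eqref{steep point} and have mutual intrinsic distances at least $2r_0$. Let $G_i$ be the corresponding functions. Their sources have disjoint supports, so \eqref{barrier} holds for the sum of the sources. Thus $\sum G_i\le Cz$.

All $G_i$ are non-negative and vanish on $\partial M$, so $\sum|\nabla G_i|\le C$ there. Summing Lemma \ref{flux} over $i$ gives $m\le C|\partial M\cap B_{R+2K}|$. Now take a maximal family, cover by the balls $B^M(x_i,2r_0)$, and rescale. For every $\lambda>0$ we find
\[
\big|\{t\ge\sigma,\ \lambda\le z\le2\lambda\}\cap B_R\big|\le C\lambda\,|\partial M\cap B_{R+2K\lambda}| .
\]
Sum over $\lambda=2^{-j}R$, $j\ge1$, and rename $K$.
\end{proof}

\subsection{The boundary}

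Let $\sigma_0=\frac12\sin\alpha$. Fix $0<c_0\le\frac14\sin\alpha$ so that $|s-k|\le c_0$ implies $s\ge k/2$ and $t\ge\sigma_0$.

Given $\lambda>0$, call an entry $y$ \emph{clean} if $\langle\bar\nu(y),\omega\rangle\le-\frac12$ and $|\nu-\nu(y)|<c_0$ on the arc of $\Gamma_L$ of length $\lambda$ issuing from $y$. On this arc $s\ge k/2$ and $-\langle\nu,\omega\rangle\ge\frac14\sin\alpha$. So a clean arc is an increasing graph which advances by at least $k\lambda/2$ and rises by at least $\frac14\lambda\sin\alpha$. Let $\mathcal L(R,\lambda)$ be the set of lines having a clean entry in $B_R$.

\begin{lemma}\label{slicing}
For $0<\lambda\le R/2$,
\[
|\partial M\cap B_R|\le C\frac R\lambda|\mathcal L(R,\lambda)|+C\lambda\int_{\{t\ge\sigma_0\}\cap B_{2R}}|A|^2 .
\]
\end{lemma}

\begin{proof}
Fix a line which is transverse to $\partial M$ and satisfies (c). We count the entries $y\in B_R$ with $\langle\bar\nu,\omega\rangle\le-\frac12$, in three classes.

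\emph{Class 1: $y$ is not clean.} Then $\nu$ changes by $c_0$ on an arc of length at most $\lambda$ which issues from $y$ and lies in $\{t\ge\sigma_0\}$. By the Cauchy--Schwarz inequality, $\int|A|^2\ge c_0^2/\lambda$ on this arc.

\emph{Class 2: $y$ is clean and the next boundary point is at distance less than $k\lambda/4$.} By (c) that point is the image of an exit $y'$, which lies under the clean arc of $y$. As long as $|s-k|<c_0$, the arc issuing from $y'$ is a graph moving in the direction $-\omega$ with horizontal speed at least $k/2$.

This graph cannot meet the clean arc at positive height, since the two would then coincide over $y'$. It cannot end strictly between $y$ and $y'$, since there is no boundary point there. It cannot end at the image of $y$, since its endpoint would be an entry, hence $y$ itself, and the arcs would again coincide. So it reaches $|s-k|=c_0$ within length $\lambda/2$. Again $\int|A|^2\ge c_0^2/\lambda$ on an arc in $\{t\ge\sigma_0\}$.

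\emph{Class 3: the remaining entries.} These are clean and $k\lambda/4$-separated. There are at most $CR/\lambda$ of them, and none unless $L\in\mathcal L(R,\lambda)$.

The arcs found in Classes 1 and 2 lie in $B_{2R}$ and issue from distinct boundary points. A curve has at most two ends, so each point lies on at most two of these arcs. Integrate the count over $L$ and use \eqref{coarea} and \eqref{crofton}.
\end{proof}

\begin{proposition}\label{euclid}
Let $0\in\partial M$ and $B_R=B_R(0)$. For all $R>0$ and $0<\sigma\le\frac12$,
\begin{gather}
cR^3\le|\partial M\cap B_R|\le CR^3,\label{boundary growth}\\
\big|\{t\ge\sigma\}\cap B_R\big|\le C_\sigma R^4,\qquad\int_{\{t\ge\sigma\}\cap B_R}|A|^2\le C_\sigma R^2 .\label{steep growth}
\end{gather}
\end{proposition}

\begin{proof}
Let $\beta(R)=|\partial M\cap B_R|$. We have $|\mathcal L(R,\lambda)|\le CR^3$. Lemma \ref{slicing} with $\lambda=\delta R$, followed by \eqref{L2} and Proposition \ref{steep}, gives
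\[
\beta(R)\le C\delta^{-1}R^3+C\delta\,\beta(KR),\qquad0<\delta\le\tfrac12,
\]
where $C$ and $K>1$ depend only on $\alpha$. Choose $\delta$ with $C\delta\le\frac12K^{-4}$ and iterate:
\[
\beta(R)\le C'R^3+2^{-j}K^{-4j}\beta(K^jR).
\]
By (b) the last term tends to zero as $j\to\infty$. This is the upper bound in \eqref{boundary growth}. Proposition \ref{steep} and \eqref{L2} now give \eqref{steep growth}. The lower bound in \eqref{boundary growth} follows from Proposition \ref{steep} and \eqref{density}.
\end{proof}

\subsection{The almost horizontal part}

It remains to count the almost horizontal sheets. They are few because they cannot cross the clean arcs.

\begin{proof}[Proof of Theorem \ref{area theorem}]
By scaling it is enough to show that $|M\cap B_{a/4}|\le C$ for one $a=a(\alpha)>0$. By Lemma \ref{slicing} and Proposition \ref{euclid} we can fix $\lambda=\lambda(\alpha)\le\frac12$ such that $\mathcal L=\mathcal L(1,\lambda)$ has measure at least $c$. Put $a=\frac14\lambda\sin\alpha$ and $D=P\cap B_3$. Fix $\sigma=a/100$. Then $3\sigma<\sigma_0$, and a graphical arc over a chord of $D$ on which $t\le3\sigma$ changes height by at most $a/4$.

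For $\xi\in D$ and $i=1,2$, let $N_i(\xi)$ be the number of points of $M$ over $\xi$ with $z\le ia/4$ and $t\le i\sigma$. Set
\[
E(L)=\sigma^{-1}\int_{\Gamma_L\cap B_4\cap\{t\ge\sigma\}}|A| .
\]
By \eqref{coarea} and \eqref{steep growth}, $\int E\,dL\le C$.

Let $\xi,\xi'\in D$ lie on $L$. From each point counted by $N_1(\xi)$, follow $\Gamma_L$ towards $\xi'$. While $t\le2\sigma$ the arc is a graph and cannot reach $\partial M$. Distinct starting points give disjoint arcs. Each arc either arrives at a point counted by $N_2(\xi')$, or $t$ rises on it from $\sigma$ to $2\sigma$. As $|\nabla t|\le|A|$,
\begin{equation}\label{transport}
N_1(\xi)\le N_2(\xi')+E(L).
\end{equation}

Now let $L\in\mathcal L$ and $\xi'\in L\cap D$. From each point counted by $N_2(\xi')$, follow $\Gamma_L$ in both directions. If $t\le3\sigma$ throughout, we obtain a graph over all of $L\cap D$ with heights in $(0,3a/4]$. It must meet the clean arc, which rises from height $0$ to height at least $a$. This contradicts (a), because $t\ge\sigma_0$ on the clean arc. So $t$ rises from $2\sigma$ to $3\sigma$ on each of these arcs, and $N_2(\xi')\le E(L)$.

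By Chebyshev's inequality, $E\le C$ on a subset of $\mathcal L$ of measure at least $c$. By Fubini's theorem, the lines of this subset with one suitable direction cover a set $D'\subset D$ with $|D'|\ge c$. On $D'$ we have $N_2\le C$.

Integrate \eqref{transport} over $(\xi,\xi')\in D\times D'$. The measure $d\xi\,d\xi'$ on $D\times D$ induces a measure at most $C\,dL$ on lines. Hence $\int_DN_1\le C$, which bounds the area of $\{t\le\sigma\}\cap B_{a/4}$. The rest of $M\cap B_{a/4}$ is bounded by \eqref{steep growth}.
\end{proof}

\section{Curvature estimates}\label{curvature}

\subsection{Flatness of admissible hypersurfaces}

\begin{proposition}\label{flat}
There is $\varepsilon>0$ such that an admissible $M^n$ with bounded curvature is flat if $n=4$, or if $n\in\{5,6\}$ and $\sin\alpha\le\varepsilon$.
\end{proposition}

\begin{proof}
Let $n=4$. Theorem \ref{area theorem} gives Euclidean area growth, and with bounded curvature this makes the immersion proper. By (c), sheets of $\partial M$ can neither cross nor touch with equal normals $\bar\nu$. Theorem \ref{WZ} therefore applies to each component.

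For $n=5,6$ we pass to the one-phase problem, as Chodosh--Edelen--Li \cite{CEL} did for minimizers. Suppose that $M_j$ are non-flat and $\alpha_j\to0$. Scale so that $\sup|A|=\alpha_j$, and choose $x_j$ with $|A|(x_j)\ge\alpha_j/2$. By \eqref{whitney}, $\varrho(x_j)\le C_0/\alpha_j$.

\emph{The limit.} Let $x$ be any point with $\varrho=\varrho(x)\le C_0/\alpha_j$. On $B^{M_j}(x,\varrho)$ we have $|A|\le C_0/\varrho$. This ball touches $\partial M_j$, where $|\nabla z|=\sin\alpha_j$. Harnack's inequality and Hopf's barrier give $z\le C\alpha_j\varrho$ on the ball of half the radius. Elliptic estimates and $\nabla^2z=-sA$ then give
\[
t(x)\le C\alpha_j,\qquad|A|(x)\le C\alpha_j/\varrho .
\]
In particular $\varrho(x_j)\le C$.

Thus $s\to1$ at bounded distance from $x_j$, and $z/\alpha_j$ has bounded gradient and Hessian there. After the stretch $z\mapsto z/\alpha_j$, the hypersurfaces solve uniformly elliptic equations with uniformly oblique boundary conditions. By Schauder estimates, a subsequence of $z/\alpha_j$ converges in $C^2$ to a function $v$ on a complete connected flat manifold $\bar\Omega$ with boundary. Horizontal projection immerses $\bar\Omega$ in $\R^n$. The function $v$ is positive and harmonic inside, and $v=0$, $|\nabla v|=1$ on $\partial\Omega$. Moreover $|\nabla v|\le C$, $|D^2v|\le1$ and $D^2v\not\equiv0$. Since $q\to-v_{\eta\eta}$, inequality \eqref{stab} shows that $v$ is stable.

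\emph{The interior is embedded.} Otherwise, for large $j$, two sheets of $M_j$ at bounded distance from $x_j$ lie over a common open set. Choose a generic line through that set along which the upper sheet reaches an exit $y_2$ within bounded length. Such lines exist near a radius of the largest disc over which the upper sheet is a graph. All arcs in question are graphs, because $|A|\le\alpha_j$.

The lower arc must end before $y_2$. By (c) for the reversed line, the boundary point immediately preceding $y_2$ is then the image of an entry lying under the upper arc. The arc from that entry can neither cross the upper arc nor end, which is absurd.

\emph{The boundary is embedded.} First we show $|\nabla v|\le1$. Suppose that the subharmonic function $|\nabla v|^2-1-\delta v$ has positive supremum for some $\delta>0$. Along a maximizing sequence $v$ is bounded and $|\nabla v|\ge1$. By the gradient estimate the sequence stays at bounded distance from $\partial\Omega$. In a pointed limit the function has a positive interior maximum and vanishes on the boundary, which is impossible.

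Hence $-v_{\eta\eta}=\partial_\eta|\nabla v|\ge0$ on $\partial\Omega$. By Hopf's lemma the inequality is strict, as $D^2v\not\equiv0$. So each boundary sheet is strictly mean convex towards the side away from $\Omega$. Each sheet also has a collar of uniform width in $\Omega$. Therefore at most two sheets pass near any point, with opposite normals, and by mean convexity they cannot touch.

So $v$, extended by zero, is a classical stable solution on $\R^n$. This contradicts Theorem \ref{bernoulli}.
\end{proof}

\subsection{Blow-up}

Suppose that \eqref{estimate} fails along a sequence $(M_j,x_j,r_j,\Lambda_j)$ with $\alpha_j\to\alpha\in(0,\pi)$. After rescaling we may assume that
\[
|A|(x_j)\to\infty,\qquad r_j^{-1}+\Lambda_j\to0 .
\]
Pull back the data, $M_j$ and the function $f$ by the exponential map of $\tilde N$ at $x_j$. This preserves \eqref{def stable}, and so \eqref{mots stab} holds on the lift. It also preserves embeddedness. The injectivity radius at the base point now tends to infinity.

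In harmonic coordinates \cite{JK} the metrics converge to the Euclidean metric in $C^{1,\beta}$ on a fixed ball, for any $\beta\in(0,1)$. If $\partial N$ meets that ball, then $d$ converges in $C^{2,\beta}$ to an affine function, and we use $d-d(x_j)$ as the last coordinate. In either case $N$ becomes a convex set
\[
U_j=\{|x|<1,\ x_{n+1}\ge-c_j\},\qquad c_j\ge0,
\]
with $x_j=0$, with metrics converging in $C^{1,\beta}$, and with $p\to0$ in $C^1$.

For Theorem \ref{main immersed}, maximize $|A|(y)\big(\frac12-\operatorname{dist}_{M_j}(y,x_j)\big)$. For Theorem \ref{main embedded}, first replace $M_j$ by its component in $U_j$ through $0$, and then maximize $|A|(y)(\frac12-|y|)$. Recentre at the maximum point and rescale, so that $|A|(0)=1$. Then $|A|\le2$ on balls whose radii tend to infinity. The balls are intrinsic in the first case and extrinsic in the second.

Now $M_j$ is locally a graph with bounded $C^2$ norm, up to the boundary. The equation $H=-\tr_Mp$ has $C^\beta$ coefficients. The angle condition is uniformly oblique and depends on position in a $C^{1,\beta}$ way. Schauder estimates give uniform $C^{2,\beta}$ bounds. Hence pointed sequences subconverge in $C^2$ to complete two-sided minimal immersions, which either have no boundary or are capillary in a half-space with angle $\alpha$. Since $S,V,b\to0$, inequality \eqref{mots stab} becomes \eqref{stab} in the limit.

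Let $M_\infty$ be the limit based at $0$. It is not flat, so by Theorem \ref{interior} it has boundary. We translate so that the limiting half-space is $\R^{n+1}_+$.

\begin{proof}[Proof of Theorem \ref{main immersed}]
If no $\varepsilon$ and $C$ exist, there is a sequence as above with $\alpha_j\to\pi/2$. Then $M_\infty$ meets $P$ orthogonally and $q=0$. Its double across $P$ is a smooth complete two-sided minimal immersion. The double is stable, since \eqref{stab} applies to the restriction of a test function to each half. This contradicts Theorem \ref{interior}.

For $n=7$, let $\Sigma\subset\R^8$ be a smooth $O(4)\times O(4)$-invariant leaf of the minimizing foliation around the Simons cone \cite{BDG,HaS}. It is embedded and non-flat, has Euclidean area growth, and carries the positive Jacobi field $f=\langle x,\nu\rangle$. By symmetry, $\Sigma\cap\R^8_+$ has free boundary and $f$ satisfies \eqref{def stable}. Estimate \eqref{estimate} with $\Lambda=0$ and $r\to\infty$ would make it flat. For $n>7$ take the product with $\R^{n-7}$.
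\end{proof}

\begin{proof}[Proof of Theorem \ref{main embedded}]
In case (i), taking products with $\R^{4-n}$ reduces us to $n=4$. The angle $\pi/2$ is covered by Theorem \ref{main immersed}. So suppose that the estimate fails for a fixed $\alpha\ne\pi/2$, and blow up as above.

The connected, properly embedded hypersurface $M_j$ separates the convex set $U_j$. Let $E_j$ be the side out of which $\nu$ points. Reversing $\nu$ and $p$ if necessary, we may assume that $\alpha<\pi/2$. A line transverse to $\partial M_j$ alternately enters and leaves the trace of $E_j$ on $P$, so entries and exits alternate on it.

We claim that there is $\rho>0$ such that, for large $j$, a ball $B_\rho$ in a given compact region meets at most two sheets of $\partial M_j$. These sheets have bounded curvature and are disjoint, so for small $\rho$ they are almost parallel. Cross them by an almost perpendicular line. If an entry were followed by an exit, the two arcs would issue towards each other with slopes close to $\tan\alpha$. As $|A|\le2$, they would cross if $\rho$ is small. This proves the claim. It also shows that two such sheets are met in the order exit, entry, and have almost opposite normals $\bar\nu$.

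Pass to a subsequence along which all boundary sheets converge. Let $M$ be the disjoint union of the pointed limits based on these sheets, where two limits are identified if their base points stay at bounded intrinsic distance. Then $M$ has bounded curvature, and $M_\infty$ is one of its components. The claim gives (b) of Definition \ref{admissible}. The claim and the alternation on $\partial M_j$ give (c).

To check (a), suppose that two distinct interior points of $M$ have the same image. The corresponding sheets are limits of disjoint sheets, so they coincide by the maximum principle. They continue to coincide along a path leading to $\partial M$. At its end they are two boundary sheets with the same tangent half-plane. Both have $s=k\ne0$ there, so they have the same $\nu$ and the same $\bar\nu$. This contradicts the claim.

So $M$ is admissible, and it is flat by Proposition \ref{flat}. This contradicts $|A|(0)=1$ on $M_\infty$.
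\end{proof}

In a Euclidean half-space no lifting is needed, and the proof uses only \eqref{stab}. Corollary \ref{bernstein} therefore holds with stability understood in that sense.

\appendix
\section{Hardy and Sobolev inequalities}\label{app}

Here $M^4\to\R^5_+$ is a capillary minimal immersion and $w$ is a compactly supported Lipschitz function.

\begin{lemma}\label{hardy}
If $Z$ is positive and harmonic near the support of $w$, then
\[
\int_Mw^2|\nabla\log Z|^2\le4\int_M|\nabla w|^2+2\int_{\partial M}w^2|\nabla\log Z| .
\]
\end{lemma}

\begin{proof}
Integrate $\dv(w^2\nabla\log Z)=2w\langle\nabla w,\nabla\log Z\rangle-w^2|\nabla\log Z|^2$ and use the Cauchy--Schwarz inequality.
\end{proof}

The next inequality is known; see \cite{WZ,LLX}.

\begin{lemma}\label{sobolev}
$\|w\|_{L^4(M)}\le C(\alpha)\|\nabla w\|_{L^2(M)}$.
\end{lemma}

\begin{proof}
The divergence theorem for $|w|\nabla z$ gives $\sin\alpha\int_{\partial M}|w|\le\int_M|\nabla w|$. Hence the Michael--Simon inequality \cite{MS}, with its boundary term, yields $\|w\|_{L^{4/3}}\le C\|\nabla w\|_{L^1}$. Apply this to $|w|^3$.
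\end{proof}

\end{document}
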